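# How many shots does a graybox need? Optimal non-perturbative learning of classical and quantum noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum control depends on predicting how a noisy device responds to a pulse. Graybox models learn this response from data without a perturbative expansion, but the evidence for their success has been empirical. Here we determine how many measurements the task requires. Let $\Lambda$ be the total noise amplitude times the evolution time. We construct a graybox that reaches mean-square error $\varepsilon$ from $O(\Lambda^2/\varepsilon^2)$ single shots for arbitrary classical noise of finite power, and from $O(\Lambda^4/\varepsilon^2)$ shots for Gaussian bosonic baths. These bounds hold at every coupling strength. They do not depend on the number, shape or bandwidth of the pulses, or on the Hilbert-space dimension. Both are optimal up to constant factors, even among adaptive protocols. For general quantum baths the cost is $e^{\Theta(\Lambda)}$. The guarantees concern the number of experiments, not the computing time.

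## I. Introduction

The usual route to noise-tailored control is to estimate the leading correlation functions of the environment by quantum noise spectroscopy, and then to optimize pulses against them. Youssry, Paz-Silva and Ferrie [1] proposed learning the map from pulses to measurement outcomes directly. Their graybox combines exact quantum-mechanical layers with a neural network, and it predicted six simulated datasets accurately. They gave no guarantee, so it was left open how much data is needed when the noise is strong or the control family is rich.

In this work we give a graybox with a guarantee and show that its rate cannot be improved. The worst-case numbers of shots for a small mean-square error (MSE) $\varepsilon$, at strength $\Lambda\ge2$, are as follows.

| Environment | Shots needed and sufficient |
|---|---|
| Classical noise with arbitrary statistics | $\Theta(\Lambda^2/\varepsilon^2)$ |
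| Gaussian bosonic bath | $\Theta(\Lambda^4/\varepsilon^2)$ |
| Arbitrary bounded quantum bath | $e^{\Theta(\Lambda)}$ at fixed $\varepsilon$ |

The method rests on one observation. The Dyson series about zero coupling can have terms of size $e^{\Theta(\Lambda)}$, whereas the series about the *true* noise has coefficients bounded by one. The learner does not know the true noise, but we show that this local bound is enough to make learning efficient in the number of shots.

Grayboxes have been extended to noise detection [2], quantum baths [3], finite-shot experiments [4] and two qubits [5], with numerical or experimental validation. The closest analytical work is control-adapted spectroscopy [6]. In particular, Dong, Wang and Khan [7] treat non-Gaussian dephasing non-perturbatively for instantaneous, equally spaced gates, at a cost set by the circuit size. Our cost is independent of the circuit size, and we need neither restriction. Montañà-López et al. [8] solve a different task. They learn the first $M$ derivatives of stationary Gaussian memory kernels from $e^{O(M^2\log M)}$ samples at fixed precision, with logarithmic dependence on system size and efficient post-processing. We need neither stationarity nor smoothness.

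In learning theory, guarantees for quantum models have been stated in terms of gate counts [9, 10] or norms of layer parameters [11]. Signature and Chen–Fliess methods [12, 13] expand about zero. Applied to our problem, that approach gives the exponential bound of Appendix C.

Several of our ingredients are known. Re-expansion about a Gaussian bath underlies the error bounds of [14, 15]. Gaussian perturbation of parameters comes from PAC-Bayes theory [16]. The training rule is exponentiated gradient [17], and the complexity of relative-entropy balls was bounded in [18]. The lower bounds use the Bayesian Fisher-information method, as in quantum waveform estimation [19]. To our knowledge, the representation in Theorem 1 and the rates in the table are new.

Section II formulates the problem. Section III builds and trains the model. Section IV gives the optimal rates and their applications, and Section V concludes. Appendices A and B prove two lemmas, Appendix C treats general baths, and Appendix D proves the lower bounds. Appendix E states the standard tools, labelled (T1)–(T5).

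## II. Problem Statement

Consider a system of any finite dimension, evolving during $[0,T]$ under

$$H(t)=H_{\rm ctrl}(t)+\sum_{a=1}^m S_a(t)\otimes\big(\beta_a(t)+B_a(t)\big),\qquad \|S_a(t)\|\le\tfrac12 .$$

The control $H_{\rm ctrl}$ and the Hermitian couplings $S_a$ are known, and $S_a$ may depend on the control. The classical process $\beta$ and the bath operators $B_a$ are unknown. The model of [1] is a qubit with $m=3$, $S_a=\sigma_a/2$ and $B=0$.

In the toggling frame the couplings become $A_a(t)=U_{\rm ctrl}^\dagger(t)S_a(t)U_{\rm ctrl}(t)$. A *setting* $x=(\rho,O,A_1,\dots,A_m)$ consists of an initial state, an observable with $\|O\|\le1$, and these couplings. Its *response* is

$$F(x)=\big\langle \operatorname{Tr}[O\,U(\rho\otimes\rho_B)U^\dagger]\big\rangle_c ,\qquad U=\mathcal T e^{-i\int_0^T\sum_aA_a\otimes(\beta_a+B_a)\,dt},$$

where $\langle\cdot\rangle_c$ averages over $\beta$. We only need $A_a(t)$ to be measurable, so ideal pulses and arbitrary waveforms are both allowed. To avoid measurability questions we take the family of settings to be countable. No bound depends on its size.

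A *shot* at $x$ returns $y\in[-1,1]$, with mean $F(x)$ conditional on the past. Thus the environment may have arbitrary memory within a shot, but it is reset between shots.

Write $\|\beta\|^2=\sum_a\int\beta_a^2\,dt$. We study three classes of environments.

- **Classical noise, $\mathcal C(\Lambda)$.** Here $B=0$, and $\beta$ is any process with $mT\langle\|\beta\|^2\rangle_c\le\Lambda^2$.
- **Gaussian baths, $\mathcal G(\Lambda)$.** Here $\beta=0$ and $B_a(t)=b(g_a(t))+b^\dagger(g_a(t))$ acts on a bosonic Fock space in its vacuum. Thermal and squeezed baths take this form after purification. The correlation $C_{ab}(t,s)=\langle B_a(t)B_b(s)\rangle$ obeys $mT\sum_a\int C_{aa}(t,t)\,dt\le\Lambda^2$.
- **General baths, $\mathcal Q(\Lambda)$.** Here $\beta=0$, and the bath space, state and operators are arbitrary, subject to $mT\|B_a(t)\|\le\Lambda$.

We treat the first two classes together. A *model* is a random pair $(\beta,C)$, consisting of a trajectory and a Gaussian bath, drawn afresh for each shot. It has *size at most $R$* if

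$$\big\langle 2mT\|\beta\|^2+m^2T^2\|C\|^2\big\rangle_c\le R^2,\qquad \|C\|^2=\sum_{a,b}\iint|C_{ab}(t,s)|^2\,dt\,ds .$$

We may take $R=\sqrt2\Lambda$ on $\mathcal C(\Lambda)$. Since $|C_{ab}(t,s)|^2\le C_{aa}(t,t)C_{bb}(s,s)$, we may take $R=\Lambda^2$ on $\mathcal G(\Lambda)$.

As in [1], accuracy is measured relative to the available controls. For a distribution $\mathcal D$ of settings, the MSE of a predictor $\hat F$ is $\mathbb E_{x\sim\mathcal D}(\hat F(x)-F(x))^2$. Our question is:

*How many shots are needed to make the MSE small, when nothing is known about the environment except its class and strength?*

## III. Methods

### A. Overview

We seek fixed features $\varphi(x,\omega)\in[-1,1]$ and a fixed distribution $P$ on $\omega$, such that every environment has a distribution $Q$ with

$$F(x)=\kappa\,\mathbb E_{\omega\sim Q}\,\varphi(x,\omega)\quad\text{for all }x,\qquad \mathrm{KL}(Q\|P)\le\mathcal K. \tag{1}$$

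The features form the whitebox, and $Q$ is the blackbox to be learned. We will see that (1) gives an MSE of at most $2\kappa\sqrt{2\mathcal K/N}$ after $N$ shots.

For the qubit of [1], with $O$ a Pauli operator, there is a direct construction. Add fictitious isotropic white noise to $\beta$, so that the integrated field is $\omega(t)=\int_0^t\beta\,ds+W(t)/\sqrt T$, where $W$ is a standard three-dimensional Wiener process. Let $\varphi(x,\omega)$ be the expectation of $O$ when the qubit is driven by the control and by $\omega$, in the Stratonovich sense.

The Itô correction to the equation for the Bloch vector $\mathbf r$ is

$$\frac1{2T}\sum_a \mathbf e_a\times(\mathbf e_a\times\mathbf r)=-\frac{\mathbf r}{T}.$$

This contraction commutes with every rotation. Averaging over $W$ therefore multiplies the response by exactly $e^{-1}$, whatever the control. Let $Q$ be the law of $\omega$, and let $P$ be its law when $\beta=0$. By (T1) and convexity, $\mathrm{KL}(Q\|P)\le T\langle\|\beta\|^2\rangle_c/2$. Hence (1) holds with

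$$\kappa=e,\qquad \mathcal K=\Lambda^2/6. \tag{2}$$

This argument uses isotropic depolarization and classical noise. The next two subsections remove both restrictions.

### B. Mathematical properties of the response

We first encode the environment as a vector and expand about it.

**Lemma 1.** *There is a probability space $(\mathcal U,\mu)$ on which each pair $(\beta,C)$ is encoded by a real vector $\theta\in L^2(\mu)$ with*

$$\|\theta\|^2=2mT\|\beta\|^2+m^2T^2\|C\|^2 .$$

*Call these vectors physical. For each setting $x$, the response extends to a function $f_x$ on $L^2(\mu)$. At every physical $\theta$, and for every $h\in L^2(\mu)$,*

$$f_x(\theta+h)=\sum_{k\ge0}\frac1{k!}\int\Gamma_k^\theta\,h^{\otimes k}\,d\mu^k, \tag{3}$$

*where the kernels are symmetric and satisfy $|\Gamma_k^\theta|\le1$.*

Choose an orthonormal basis to identify $L^2(\mu)$ with $\ell^2$. Let $\xi\in\mathbb R^{\mathbb N}$ have independent standard normal entries.

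**Lemma 2.** *For each $x$ there is a Borel function $G_x$ on $\mathbb R^{\mathbb N}$ such that, for every physical $\theta$,*

$$\mathbb E\,G_x(\theta+\xi)=f_x(\theta),\qquad \mathbb E\,G_x(\theta+\xi)^2\le e .$$

The same function $G_x$ serves all physical $\theta$, however large. It is unbounded, so it is not yet a feature in the sense of (1).

### C. Model architecture

We obtain bounded features by alternately smoothing and clipping $G_x$. Write $\operatorname{clip}(u)=\max\{-1,\min\{1,u\}\}$.

**Theorem 1.** *There are features $\varphi$ and a distribution $P$, both independent of the environment, such that every model of size at most $R$ satisfies (1) with*

$$\kappa=\tfrac43\sqrt e,\qquad \mathcal K=\tfrac92R^2 .$$

*Proof.* Fix $x$. Let $\gamma_{\theta,j}$ be the law of $\theta+3^{-j/2}\xi$, and put $r_j=\sqrt e\,4^{-j}$. Starting from $\Delta_0=G_x$, define for $j\ge1$

$$W_j(z)=\mathbb E\,\Delta_{j-1}\big(z+\sqrt{2\cdot3^{-j}}\,\xi\big),\qquad \varphi_j=\operatorname{clip}(W_j/r_{j-1}),\qquad \Delta_j=W_j-r_{j-1}\varphi_j .$$

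Set $W_j(z)=0$ where the expectation does not converge absolutely. None of these functions depends on $\theta$.

We claim that $\|\Delta_j\|_{L^2(\gamma_{\theta,j})}\le r_j$ for every physical $\theta$. Lemma 2 is the case $j=0$. For the induction step, put $g(v)=\Delta_{j-1}(\theta+3^{-(j-1)/2}v)$. For almost every $v$,

$$W_j(\theta+3^{-j/2}v)=\mathbb E\,g\big(v/\sqrt3+\sqrt{2/3}\,\xi\big).$$

Hypercontractivity (T2) then gives $\|W_j\|_{L^4(\gamma_{\theta,j})}\le r_{j-1}$. Pointwise,

$$|\Delta_j|=(|W_j|-r_{j-1})_+\le \frac{W_j^2}{4r_{j-1}} .$$

Thus $\|\Delta_j\|_{L^2(\gamma_{\theta,j})}\le r_{j-1}/4=r_j$, which proves the claim.

By Fubini's theorem,

$$\int\Delta_{j-1}\,d\gamma_{\theta,j-1}=r_{j-1}\int\varphi_j\,d\gamma_{\theta,j}+\int\Delta_j\,d\gamma_{\theta,j}.$$

Summing over $j$ and using $r_j\to0$ gives

$$f_x(\theta)=\sum_{j\ge1}r_{j-1}\int\varphi_j\,d\gamma_{\theta,j}.$$

Now $\sum_{j\ge1}r_{j-1}=\kappa$ and $r_{j-1}/\kappa=3\cdot4^{-j}$. Let $\omega=(j,z)$ and $\varphi(x,\omega)=\varphi_j(z)$. Let $Q_\theta$ draw $j$ with probability $3\cdot4^{-j}$ and then draw $z\sim\gamma_{\theta,j}$. Take $P=Q_0$. Then $f_x(\theta)=\kappa\,\mathbb E_{Q_\theta}\varphi(x,\cdot)$, and by (T1),

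$$\mathrm{KL}(Q_\theta\|P)=\sum_{j\ge1}3\cdot4^{-j}\,\frac{3^j\|\theta\|^2}{2}=\frac92\|\theta\|^2 .$$

For a random pair $(\beta,C)$, take $Q=\langle Q_\theta\rangle_c$ and use convexity of relative entropy. ∎

### D. Training and Testing

The model is trained one shot at a time. Start with $Q_1=P$ and $\eta=\sqrt{\mathcal K/(2N)}$. In round $n=1,\dots,N$:

1. Form $q_n(x)=\kappa\,\mathbb E_{Q_n}\varphi(x,\cdot)$ and the predictor $p_n(x)=\operatorname{clip}q_n(x)$.
2. Receive a setting $x_n$, measure $y_n$, and compute the residual $g_n=y_n-p_n(x_n)$.
3. Update $dQ_{n+1}\propto e^{\eta g_n\varphi(x_n,\cdot)}\,dQ_n$.

The setting $x_n$ may be chosen by any rule that uses the past, including an optimizer acting on $p_n$.

**Theorem 2.** *If (1) holds, then for any such rule*

$$\mathbb E\,\frac1N\sum_{n=1}^N\big(p_n(x_n)-F(x_n)\big)^2\le2\kappa\sqrt{\frac{2\mathcal K}{N}} . \tag{4}$$

*For models of size at most $R$, the right side is $8\sqrt e\,R/\sqrt N$. If the $x_n$ are independent draws from $\mathcal D$, then $\hat F=N^{-1}\sum_np_n$ has expected MSE at most the same quantity.*

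*Proof.* Abbreviate $F_n=F(x_n)$, and evaluate $p_n$ and $q_n$ at $x_n$. Let

$$Z_n=\mathbb E_P\exp\Big(\eta\sum_{i\le n}g_i\varphi(x_i,\cdot)\Big).$$

Since $|g_n|\le2$, Hoeffding's lemma (T3) gives $\log(Z_n/Z_{n-1})\le\eta g_nq_n/\kappa+2\eta^2$. The variational inequality (T3) and Eq. (1) give $\log Z_N\ge\eta\sum_ng_nF_n/\kappa-\mathcal K$. Together,

$$\sum_ng_n(F_n-q_n)\le\kappa\Big(\frac{\mathcal K}{\eta}+2\eta N\Big)=2\kappa\sqrt{2\mathcal KN}. \tag{5}$$

Given the past and $x_n$, the mean of $g_n$ is $F_n-p_n$. Also, $|F_n|\le1$ and $p_n=\operatorname{clip}q_n$ imply

$$(F_n-p_n)(F_n-q_n)\ge(F_n-p_n)^2 .$$

Taking expectations in (5) proves (4).

For independent draws, the function $p_n$ is independent of $x_n$. The $n$th term of (4) is then its expected MSE, and convexity gives the claim for $\hat F$. ∎

### E. Performance analysis

Ordinary least-squares training achieves the same rate, provided that the fitted model is physical. Let $\mathcal F_R$ be the set of responses of models of size at most $R$. For $N$ independent examples $(x_n,y_n)$, define the testing and training losses

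$$\ell(F')=\mathbb E\,(F'(x)-y)^2,\qquad \hat\ell(F')=\frac1N\sum_n(F'(x_n)-y_n)^2 .$$

**Theorem 3.** *The losses satisfy*

$$\mathbb E\sup_{F'\in\mathcal F_R}\big[\ell(F')-\hat\ell(F')\big]\le\frac{32\sqrt e\,R}{\sqrt N}.$$

*In particular, if training returns $\hat F\in\mathcal F_R$ with $\hat\ell(\hat F)\le\hat\ell(F)+\zeta$, its expected MSE is at most $32\sqrt e\,R/\sqrt N+\zeta$.*

*Proof.* Let $\epsilon_n$ be independent uniform signs. By Theorem 1 and (T3), for every $t>0$,

$$\mathbb E_\epsilon\sup_{F'\in\mathcal F_R}\sum_n\epsilon_nF'(x_n)\le\frac\kappa t\Big(\mathcal K+\mathbb E_\epsilon\log\mathbb E_Pe^{t\sum_n\epsilon_n\varphi(x_n,\cdot)}\Big)\le\frac\kappa t\Big(\mathcal K+\frac{Nt^2}2\Big).$$

The last step uses Jensen's inequality. The minimum over $t$ is $\kappa\sqrt{2\mathcal KN}=4\sqrt e\,R\sqrt N$. The squared loss is 4-Lipschitz on $[-1,1]$, so (T4) gives the first claim.

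The second claim follows because the MSE of $\hat F$ equals $\ell(\hat F)-\ell(F)$, and $\mathbb E\hat\ell(F)=\ell(F)$. ∎

Theorem 3 covers any blackbox that outputs a control-independent probability ensemble of noise trajectories, with its power constrained. Ensemble blackboxes were used in [2]. The number of trajectories, time steps and network weights does not enter the bound.

## IV. Results

### A. Optimal rates

**Theorem 4.**

*(a) For every system and every $\mathcal D$, training on $N$ single shots at settings drawn from $\mathcal D$ gives expected MSE at most*

$$\frac{19\Lambda}{\sqrt N}\ \text{ on }\mathcal C(\Lambda),\qquad\frac{14\Lambda^2}{\sqrt N}\ \text{ on }\mathcal G(\Lambda),\qquad\frac{2e^\Lambda}{\sqrt N}\ \text{ on }\mathcal Q(\Lambda).$$

*The learner needs $\Lambda$ but not $\mathcal D$.*

*(b) Let $\Lambda\ge2$ and $N\ge1$, and take one qubit with $m=1$ and $S_1=\sigma_z/2$. For each class there is a distribution $\mathcal D$ of pulse sequences such that every learner using $N$ shots has, for some environment in the class, expected MSE at least*

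$$\frac1{96}\min\Big\{\frac14,\frac{\Lambda}{\sqrt{2N}}\Big\}\ \text{ on }\mathcal C(\Lambda),\qquad\frac1{96}\min\Big\{\frac14,\frac{\Lambda^2}{4\sqrt N}\Big\}\ \text{ on }\mathcal G(\Lambda),$$

$$\frac1{174}\ \text{ on }\mathcal Q(\Lambda),\ \text{ provided }N\le2^{2\Lambda/\pi-2}.$$

*This holds even if the learner knows $\mathcal D$, uses ancillas, and chooses its controls and measurements adaptively, inside or outside the support of $\mathcal D$.*

The first two bounds in (a) are Theorem 2 with $R=\sqrt2\Lambda$ and $R=\Lambda^2$. The third is proved in Appendix C, and part (b) in Appendix D. For $\varepsilon<1/384$, they give the table in Section I.

### B. Applications using the trained model

Both applications use the qubit of [1] and the features in (2). In each round, one of the 18 combinations of a Pauli eigenstate and a Pauli observable is chosen uniformly, after the control has been chosen. The right side of (4) is then $2e\Lambda/\sqrt{3N}$.

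#### 1. Estimating the $V_O$ operators

For a given control, the 18 responses are $\pm\mathsf M_{oj}$, where $\mathsf M$ is the Bloch matrix of the noisy channel. Estimate $\mathsf M_{oj}$ by half the difference of the two corresponding predictions. By convexity, $\|\hat{\mathsf M}-\mathsf M\|_F^2$ is at most 9 times the MSE over the 18 outputs.

The noise operators of [1] satisfy $F=\operatorname{Tr}[V_OU_{\rm ctrl}\rho U_{\rm ctrl}^\dagger O]$, with $O$ now in the laboratory frame. Hence $OV_O=\mathbf v_O\cdot\boldsymbol\sigma$, where $\mathbf v_O$ is the corresponding row of $\mathsf M$ rotated by the known control. Defining $\hat V_O$ from $\hat{\mathsf M}$ in the same way, we obtain

$$\mathbb E\sum_{O\in\{X,Y,Z\}}\|\hat V_O-V_O\|^2=\mathbb E\|\hat{\mathsf M}-\mathsf M\|_F^2\le\frac{29\Lambda}{\sqrt N}.$$

The expectation is over the training data and a new control from the same distribution. This is a finite-shot guarantee for the task posed in [1].

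#### 2. Quantum control

An optimizer can propose pulses far from the training data, where a test-set error says little. Theorem 2 still applies if the model is updated on the proposals.

Let $\mathsf G$ be the rotation matrix of a target gate. The average gate fidelity is $\mathfrak f=\frac12+\frac16\operatorname{tr}(\mathsf G^{\mathsf T}\mathsf M)$, so $(\hat{\mathfrak f}-\mathfrak f)^2\le\|\hat{\mathsf M}-\mathsf M\|_F^2/12$. For any optimizer, the predicted and true fidelities of its successive proposals therefore obey

$$\mathbb E\,\frac1N\sum_n(\hat{\mathfrak f}_n-\mathfrak f_n)^2\le\frac{2.4\,\Lambda}{\sqrt N}.$$

Thus the optimizer cannot keep exploiting errors in the model. This does not assert that it finds the best pulse.

### C. Discussion

The three rates reflect how the environment can react to the system. Classical noise does not react. A Gaussian bath reacts linearly: the qubit can displace a mode by an amount of order $\Lambda$, and the mode then acts back with strength of order $\Lambda^2$. A general bath can record order $\Lambda$ bits about the pulses and respond with an arbitrary function of them. The graybox formalism carries over to quantum baths, as anticipated in [1], but its data requirement changes.

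The results have several limits. We do not show that the averages over $Q_n$, or the least-squares fit, can be computed in polynomial time. We do not analyse the particular recurrent network of [1]. Finite power excludes unknown ideal white noise. The errors are averages over settings or rounds, not maxima over all controls. Finally, the lower bounds use non-stationary environments and ideal pulses, so narrower classes may be easier to learn.

## V. Conclusion

We have shown that the response of a controlled open system can be learned non-perturbatively from a number of shots that depends only on the noise strength and the desired accuracy. The optimal dependence on strength is quadratic for classical noise, quartic for Gaussian bosonic baths, and exponential for general baths.

On the physics side, it remains to find the exact exponent for general baths and the optimal rates for stationary noise. On the machine-learning side, the main question is which environments also admit efficient training.

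## Appendix A: Derivation of Equation (3)

**Dyson series.** Let $\mathcal V=\{1,\dots,m\}\times[0,T]\times\{+,-\}$, with its natural measure $dv$ of total mass $2mT$. For $v=(a,t,\pm)$, define

$$\mathcal L_{(a,t,+)}\rho=-iA_a(t)\rho,\qquad\mathcal L_{(a,t,-)}\rho=i\rho A_a(t).$$

Put $\beta(v)=\beta_a(t)$. Let $\mathcal B_v$ multiply by $B_a(t)$ from the left for $+$ and from the right for $-$. The functions

$$M_n(v_1,\dots,v_n)=\operatorname{Tr}[O\,\mathcal T(\mathcal L_{v_1}\cdots\mathcal L_{v_n})\rho]$$

are symmetric almost everywhere and satisfy $|M_n|\le2^{-n}$. For a fixed trajectory $\beta$, the response is

$$\sum_{n\ge0}\frac1{n!}\int M_n(v)\,\operatorname{Tr}\Big[\mathcal T\prod_{i=1}^n\big(\beta(v_i)+\mathcal B_{v_i}\big)\rho_B\Big]dv . \tag{A1}$$

For a Gaussian bath, put $D(v,v')=\operatorname{Tr}[\mathcal T\mathcal B_v\mathcal B_{v'}\rho_B]$. This equals $C_{ab}(t,s)$ or its conjugate, so $\iint|D|^2=4\|C\|^2$. There are $(2l)!/(2^ll!)$ pairings of $2l$ objects, so Wick's theorem turns (A1) into

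$$\Phi(\beta,D)=\sum_{j,l\ge0}\frac1{j!\,l!\,2^l}\int M_{j+2l}(w,v)\prod_{i=1}^j\beta(w_i)\prod_{i=1}^lD(v_{2i-1},v_{2i})\,dw\,dv . \tag{A2}$$

This series converges absolutely for all integrable $\beta$ and $D$, physical or not. It is dominated by $\exp(\|\beta\|_1/2+\|D\|_1/8)$.

**Re-expansion.** By the binomial theorem, $\Phi(\beta+\beta',D+D')$ is the series (A2) in $(\beta',D')$ with new coefficients $M_n^{\beta,D}(u_1,\dots,u_n)$. Each new coefficient is itself the series (A2) in $(\beta,D)$, with the $n$ additional arguments $u_i$ held fixed in $M$. We claim that at physical points

$$|M_n^{\beta,D}|\le2^{-n}. \tag{A3}$$

To prove this, compress each $B_a(t)$ to the subspace with at most $L$ bosons. The compressed operators are bounded and generate a unitary evolution. Evolve $\rho\otimes\rho_B$, insert the system operation $\mathcal L_{u_i}$ at the time of each $u_i$, and take the trace against $O$. Unitary evolution preserves the trace norm, and each insertion multiplies it by at most $1/2$. The result therefore has modulus at most $2^{-n}$.

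Expand this quantity in the coupling as in (A1). Its term of order $k\le L$ is unaffected by the cutoff. For every $k$ and $L$, the bath factor is bounded by

$$\prod_{i=1}^k\big(|\beta(v_i)|+2\sqrt k\,\|g(v_i)\|\big),$$

because at most $k$ bosons are created from the vacuum. The term of order $k$ is thus at most $(c\sqrt k)^k/k!$, with $c$ independent of $L$. These bounds are summable. By dominated convergence, the quantity tends to $M_n^{\beta,D}$ as $L\to\infty$, which proves (A3). The case $n=0$ also justifies (A1) for the unbounded bath operators.

**Normalization.** Let $\mathcal U=\mathcal V\sqcup(\mathcal V^2\times\{0,1\})$, and let $\mu$ give mass $1/2$ uniformly to each of the two parts. Define

$$\theta(v)=2mT\beta(v),\qquad\theta(v,v',0)+i\,\theta(v,v',1)=2m^2T^2D(v,v').$$

The densities of $\mu$ on the two parts are $1/(4mT)$ and $1/(16m^2T^2)$. Hence $\|\theta\|^2=2mT\|\beta\|^2+m^2T^2\|C\|^2$. Moreover, $\theta\,d\mu$ equals $\beta\,dv/2$ on the first part, and gives the real and imaginary parts of $D\,dv\,dv'/8$ on the second.

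Set $f_x=\operatorname{Re}\Phi$. The re-expanded series is then (3). When $j$ arguments lie in the first part and $l$ in the second, with binary labels $c_1,\dots,c_l$, the kernel is

$$\Gamma^\theta_{j+l}=\operatorname{Re}\big(i^{c_1+\dots+c_l}\,2^{j+2l}M^{\beta,D}_{j+2l}\big).$$

It is symmetric, and (A3) bounds it by one. This proves Lemma 1. ∎

## Appendix B: Proof of Lemma 2

The function $G_x$ is the inverse Segal–Bargmann transform of $f_x$. In the chosen basis, Eq. (3) and Parseval's identity give, for physical $\theta$,

$$f_x(\theta+h)=\sum_\alpha c_\alpha(\theta)\frac{h^\alpha}{\alpha!},\qquad\sum_{|\alpha|=k}\frac{c_\alpha(\theta)^2}{\alpha!}=\frac{\|\Gamma_k^\theta\|_2^2}{k!}\le\frac1{k!}, \tag{B1}$$

where $\alpha$ ranges over finitely supported multi-indices.

Let $H_\alpha$ be the products of probabilists' Hermite polynomials. They form an orthogonal basis with $\mathbb EH_\alpha(\xi)^2=\alpha!$. Since $\theta=0$ is physical, we may define $G_x$ as a Borel version of

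$$\sum_\alpha c_\alpha(0)\frac{H_\alpha}{\alpha!}.$$

By (T2) and (B1), its part of degree $k$ has $L^4$ norm at most $3^{k/2}/\sqrt{k!}$. Thus $G_x\in L^4$.

The density $e_h$ in (T1) lies in $L^2$, and $\mathbb E[H_\alpha e_h]=h^\alpha$. Consequently, for every $h\in\ell^2$, the variable $G_x(h+\xi)$ is square integrable by Cauchy–Schwarz, and

$$\mathbb E\,G_x(h+\xi)=\mathbb E[G_x(\xi)e_h(\xi)]=f_x(h).$$

This is the first claim. It also gives $\mathbb E[G_x(\theta+\xi)e_h(\xi)]=f_x(\theta+h)$. Comparing powers of $h$ shows that $\mathbb E[G_x(\theta+\xi)H_\alpha(\xi)]=c_\alpha(\theta)$. Therefore

$$\mathbb E\,G_x(\theta+\xi)^2=\sum_\alpha\frac{c_\alpha(\theta)^2}{\alpha!}\le\sum_k\frac1{k!}=e .\qquad∎$$

## Appendix C: Upper bound for general baths

For $\mathcal Q(\Lambda)$, the bath factor $b_n(v)$ in (A1) satisfies $|b_n|\le(\Lambda/(mT))^n$. Give $\bigsqcup_n\mathcal V^n$ the measure

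$$\Big(\frac{\Lambda}{2mT}\Big)^n\frac{dv}{n!}\quad\text{on }\mathcal V^n,$$

whose total mass is $e^\Lambda$. Regard its complex $L^2$ space as a real Hilbert space. Define $\psi_x=2^nM_n$ and $w=(mT/\Lambda)^n\overline{b_n}$ on $\mathcal V^n$. Then $F(x)=\langle w,\psi_x\rangle$, and both vectors have squared norm at most $e^\Lambda$.

Run the protocol of Section III D with $q_n(x)=\langle w_n,\psi_x\rangle$, where $w_1=0$ and $w_{n+1}=w_n+\eta g_n\psi_{x_n}$. Expanding $\|w_{n+1}-w\|^2$ and summing over $n$ gives

$$\sum_ng_n(F_n-q_n)\le\frac{e^\Lambda}{2\eta}+2\eta Ne^\Lambda .$$

For $\eta=1/(2\sqrt N)$, the right side is $2e^\Lambda\sqrt N$. The proof of Theorem 2 after Eq. (5) now applies unchanged. ∎

## Appendix D: Lower bounds

### 1. An information bound

**Lemma 3.** *Let environments be indexed smoothly by $\vartheta\in[-\delta,\delta]^K$. Suppose that:*

- *there are settings $x_1,\dots,x_K$ with $F_\vartheta(x_k)=h(\vartheta_k)$, where $h'\ge1/2$;*
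- *in every possible shot, the Fisher informations $I_k$ about $\vartheta_k$ satisfy $\sum_kI_k\le4$.*

*For $\mathcal D$ uniform on the $x_k$, every adaptive learner using $N$ shots has worst-case expected MSE at least*

$$\Big(\frac{16N}K+\frac{4\pi^2}{\delta^2}\Big)^{-1}. \tag{D1}$$

*Proof.* Give the coordinates independent priors with density $\delta^{-1}\cos^2(\pi\vartheta_k/2\delta)$, whose Fisher information is $\pi^2/\delta^2$. Let $\bar I_k$ be the prior-averaged information about $\vartheta_k$ in the whole record. The learner's choices depend on $\vartheta$ only through earlier outcomes, so the chain rule gives $\sum_k\bar I_k\le4N$. By (T5), the Bayes error at $x_k$ is at least $\frac14(\bar I_k+\pi^2/\delta^2)^{-1}$. Averaging over $k$ and using convexity gives (D1). ∎

In each construction below, the environment is independent of $\vartheta$ until a time $t_0$. During the remaining time $\tau=T-t_0$, its coupling operator is $\tau^{-1}\sum_k\vartheta_kZ_k(t)$. For any experiment, let $\psi(t)$ be the purified joint state, including any ancillas. Duhamel's formula and (T5) give

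$$\partial_k\psi(T)=-\frac i\tau\int_{t_0}^TU(T,t)A(t)Z_k(t)\psi(t)\,dt,\qquad I_k\le4\|\partial_k\psi(T)\|^2 . \tag{D2}$$

### 2. Classical noise and Gaussian baths

Take $t_0=\tau=T/2$ and $Z_k(t)=w_k(t)Z$. The $w_k$ are Walsh functions, which take values $\pm1$ and are orthonormal for $dt/\tau$ on $[t_0,T]$.

The operator $Z$, specified below, commutes with the Hamiltonian after $t_0$. Bessel's inequality in (D2), with $\|A\|\le1/2$, therefore yields

$$\sum_kI_k\le\|Z\psi(t_0)\|^2 . \tag{D3}$$

In setting $x_k$, the qubit stays in $|0\rangle$ until $t_0$ and is then rotated to $|+\rangle$. Next, $\pi$ pulses produce the switching function $w_k$, and $\sigma_y$ is measured in their toggling frame. The accumulated phase is $\vartheta_kZ$, so $F_\vartheta(x_k)=\langle\sin(\vartheta_kZ)\rangle$. We will have $\delta\le1/2$.

*Classical noise.* Take no noise before $t_0$, and $Z=1$. Then $h=\sin$, and (D3) is at most one. Since $T\|\beta\|^2=2|\vartheta|^2$, the environment lies in $\mathcal C(\Lambda)$ whenever $|\vartheta|\le r:=\Lambda/\sqrt2$.

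*Gaussian bath.* Take one mode in its vacuum, with quadratures $X=b+b^\dagger$ and $Y=i(b^\dagger-b)$. Put $\lambda=\Lambda/2\ge1$. Let $B(t)=2\lambda Y/T$ before $t_0$, and let $Z=X/\lambda$.

Before $t_0$, the Heisenberg equation is $\dot X=4\lambda A/T$. Every control therefore gives $\|X\psi(t_0)\|\le1+\lambda$, and (D3) is at most 4.

In setting $x_k$, the mode is displaced by exactly $\lambda$. Thus $Z$ is normal with mean 1 and variance $\lambda^{-2}$, and

$$h(u)=e^{-u^2/2\lambda^2}\sin u,\qquad h'(u)\ge e^{-1/8}\big(\cos\tfrac12-\tfrac12\sin\tfrac12\big)>\tfrac12\quad\text{for }|u|\le\tfrac12 .$$

Finally, $T\int C(t,t)\,dt=2\lambda^2+2|\vartheta|^2/\lambda^2$. The bath lies in $\mathcal G(\Lambda)$ whenever $|\vartheta|\le r:=\Lambda^2/4$.

*Choice of parameters.* In both cases $r\ge1$. Set

$$\nu=\max\{4,\sqrt N/r\},\qquad K=\lceil r^2\nu\rceil,\qquad\delta=r/\sqrt K .$$

Then $\delta\le1/2$, and $|\vartheta|\le r$ throughout the cube. Also $N/K\le\nu$ and $\delta^{-2}\le2\nu$. Lemma 3 gives an MSE of at least

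$$\frac1{(16+8\pi^2)\nu}\ge\frac1{96}\min\Big\{\frac14,\frac r{\sqrt N}\Big\}.$$

These are the first two bounds in Theorem 4(b).

### 3. General baths

Let $L=\lfloor2\Lambda/\pi\rfloor-1$, and divide $[0,T]$ into $L+1$ windows of length $\tau$. The bath consists of $L$ qubits, each initially in $|+\rangle$.

In window $j\le L$, take $B=\pi\sigma_y^{(j)}/(2\tau)$. In the last window, take $Z_k=|k\rangle\langle k|$ for $k\in\{0,1\}^L$, with $\delta=1/2$. Then $T\|B\|\le(L+1)\pi/2\le\Lambda$, so the bath lies in $\mathcal Q(\Lambda)$.

If the system is in $|0\rangle$ or $|1\rangle$ during window $j$, it rotates bath qubit $j$ to $|1\rangle$ or $|0\rangle$, respectively. A sequence of $\pi$ pulses can therefore write any string $k$ into the bath. Let $x_k$ write $k$ and perform a Ramsey experiment in the last window. Then $F_\vartheta(x_k)=\sin\vartheta_k$.

For an arbitrary experiment, each $Z_k$ is conserved in the last window. Equation (D2) gives

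$$\sum_kI_k\le\sum_k\|Z_k\psi(t_0)\|^2=1 .$$

Lemma 3 applies with $K=2^L\ge2^{2\Lambda/\pi-2}$. For $N\le K$, it gives an MSE of at least $(16+16\pi^2)^{-1}>1/174$. This completes the proof of Theorem 4. ∎

## Appendix E: Overview of the standard tools

**(T1) Cameron–Martin theorem [20].** For $h\in\ell^2$, the law of $h+\xi$ has density $e_h(\xi)=\exp(\langle h,\xi\rangle-\|h\|^2/2)$ relative to the law of $\xi$. The relative entropy of $h+\sigma\xi$ with respect to $\sigma\xi$ is $\|h\|^2/(2\sigma^2)$. The same formula holds for $\int_0^th\,ds+\sigma W(t)$ with respect to $\sigma W(t)$, with the $L^2$ norm of $h$.

**(T2) Nelson's hypercontractivity [20].** The operator that sends $g$ to $v\mapsto\mathbb E\,g(v/\sqrt3+\sqrt{2/3}\,\xi)$ is a contraction from Gaussian $L^2$ to Gaussian $L^4$. Hence $\|g\|_4\le3^{k/2}\|g\|_2$ when $g$ has pure Hermite degree $k$.

**(T3) Exponential inequalities [21].** For bounded $g$, we have $\mathbb E_Qg\le\mathrm{KL}(Q\|P)+\log\mathbb E_Pe^g$. For a random variable with $|u|\le1$, we have $\log\mathbb Ee^{tu}\le t\,\mathbb Eu+t^2/2$.

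**(T4) Symmetrization and contraction [22].** For independent, identically distributed examples and a bounded loss that is $c$-Lipschitz in the prediction,

$$\mathbb E\sup_{F'}\big[\ell(F')-\hat\ell(F')\big]\le\frac{2c}N\,\mathbb E\sup_{F'}\sum_n\epsilon_nF'(x_n).$$

**(T5) Information inequalities [23, 24].** Consider a differentiable statistical model and an absolutely continuous prior that vanishes at the ends of its interval. Let the prior have Fisher information $I_0$, and let the data have prior-averaged information $\bar I$. The van Trees inequality says that every estimator of $h(\vartheta)$ has Bayes squared error at least $(\mathbb Eh')^2/(\bar I+I_0)$. Under a product prior, the same bound holds for each coordinate. Any measurement on a pure state $\psi_\vartheta$ has Fisher information at most $4\|\partial_\vartheta\psi_\vartheta\|^2$.
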